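\documentclass[10pt,leqno]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Bourne--Conti--M\"uller Bounds\\ for a Delaminating Film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourne, Conti and M\"uller estimated from above and below the least energy of a compressed von K\'arm\'an plate that can detach from a substrate, in terms of its thickness $\sigma$ and the bonding strength $\g$. We give short, self-contained proofs of both estimates. The upper bounds in their three folded regimes come from one explicit formula, in which straight folds with disjoint supports fade in and out. It gives an energy per unit area of order at most $\max\{\sigma,(\sigma\g)^{4/7}\}$, which improves on their two intermediate bounds. All the lower bounds come from integrating the strain along three segments with a common endpoint.
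\end{abstract}

\section{Introduction}

A compressed film on a rigid substrate can gain room by lifting off in narrow folds. Near a clamped edge the folds must be small and numerous, while further away fewer and larger folds are cheaper. Bourne, Conti and M\"uller \cite{BCM} studied this competition by means of the energy
\begin{equation}\label{energy}
I^{(\sigma,\g)}[\bu,w]:=\int_\Omega\Big(|e|^2+(\sigma l_1)^2|D^2w|^2+\g\,\chi_{\{w>0\}}\Big)\,dx\,dy,
\qquad
e:=D\bu+D\bu^{\mathrm T}+Dw\otimes Dw-\Id .
\end{equation}
The three terms account for stretching, bending and bonding. The film occupies $\Omega=(0,l_1)\times(0,l_2)$, its in-plane displacement is $\bu=(u,v)$, and its height above the substrate is $w$. Matrices carry the Frobenius norm. The admissible displacements form the set
\[
V:=\big\{(\bu,w)\in H^1(\Omega;\R^2)\times H^2(\Omega):\ w\ge0\text{ in }\Omega,\ \ \bu=Dw=0\text{ and }w=0\text{ on }\{x=0\}\big\}.
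\]

\paragraph{Main results.}
We reprove the two main theorems of \cite{BCM}, for the same class $V$ and the full range of parameters, and we obtain the upper bound in a stronger form.

The original upper bound is assembled from a laminate, a boundary layer, a cell in which a fold splits and a cell in which a fold shrinks, with parameters chosen case by case. We use a single building block, whose strain is computed exactly in three lines, and add up copies of it. The original lower bound combines the estimate of \cite{BCDM} for $\g=0$ with a decomposition into good and bad squares and a rigidity argument. We replace all of these by a one-dimensional estimate. Only basic properties of Sobolev functions are assumed.

\paragraph{Related work.}
Refinement towards a boundary as a way of proving energy bounds goes back to Kohn and M\"uller \cite{KM}. For $\g=0$, the linear scaling in $\sigma$ is due to Ben Belgacem, Conti, DeSimone and M\"uller \cite{BCDM} and to Jin and Sternberg \cite{JS}. The closest work is \cite{BCM}, which is surveyed in \cite{BCM2}. From it we keep the proportions of the folds, the doubling of the period, and the choice of $\bu$ so that two of the three strain components vanish. Integration from the clamped edge in three directions also appears there, in the second proof of \cite[Lemma 3.2]{BCM}, which draws on \cite{CCF}. Our change is to estimate the bending and bonding terms on the same segments.

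Changing the wavelength by passing amplitude between Fourier modes is familiar in the study of wrinkling, see for example \cite{Bella,Huang}. With a sinusoidal profile, our building block is a corrugation of the kind used in convex integration by Lewicka and Pakzad \cite{LP}, with a correction of the shear as in \cite[Lemma 2.1]{Lewicka}. Avoiding quadratic interactions by means of disjoint supports is another device from that field, used in the Mikado flows of \cite{DS}. The observation made here is that these ideas suit folds on a substrate, and lead to a construction that is both simpler and cheaper than fold splitting.

\paragraph{Outline of the paper.}
Section \ref{Main} contains the statements and the notation shared by the two proofs. Section \ref{LB} treats the lower bounds and Section \ref{UB} the upper bounds.

\section{Main Results}\label{Main}

Throughout, $0<l_1\le l_2$, $\sigma\in(0,1)$ and $\g\ge0$. The letters $c$ and $C$ denote positive constants that depend on none of these four parameters.

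\begin{Theorem}[Upper bounds]\label{ThmUB}
There is $(\bu,w)\in V$ such that
\begin{equation}\label{newUB}
I^{(\sigma,\g)}[\bu,w]\le C\,l_1l_2\min\{1,m\},\qquad\text{where } m:=\max\{\sigma,(\sigma\g)^{4/7}\}.
\end{equation}
In particular, the bounds of \cite[Theorem 2.1]{BCM} hold:
\begin{equation}\label{oldUB}
I^{(\sigma,\g)}[\bu,w]\le C\,l_1l_2
\left\{\begin{array}{lll}
1&\text{if }\g\ge\sigma^{-1}&\text{(regime $A$)},\\
(\sigma\g)^{2/5}&\text{if }\sigma^{-4/9}\le\g<\sigma^{-1}&\text{(regime $B$)},\\
\sigma^{1/2}\g^{5/8}&\text{if }\sigma^{4/5}\le\g<\sigma^{-4/9}&\text{(regime $C$)},\\
\sigma&\text{if }\g<\sigma^{4/5}&\text{(regime $D$)}.
\end{array}\right.
\end{equation}
\end{Theorem}

\begin{proof}
If $\sigma\g\ge1$, take $\bu=0$ and $w=0$, which has energy $2l_1l_2$. Otherwise \eqref{newUB} is Proposition \ref{PropUB}.

To deduce \eqref{oldUB} we compare exponents. In regime $B$ we have $\sigma\le\sigma\g<1$, so $m\le(\sigma\g)^{2/5}$. In regime $C$ the condition $\g\ge\sigma^{4/5}$ gives both $\sigma\le\sigma^{1/2}\g^{5/8}$ and
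\[
(\sigma\g)^{4/7}=\sigma^{1/2}\g^{5/8}\,(\sigma^4/\g^3)^{1/56}\le\sigma^{1/2}\g^{5/8}.
\]
In regime $D$ we have $\g\le\sigma^{3/4}$, so $m=\sigma$.
\end{proof}

The second result is \cite[Theorem 2.2]{BCM}.

\begin{Theorem}[Lower bounds]\label{ThmLB}
Every $(\bu,w)\in V$ satisfies
\[
I^{(\sigma,\g)}[\bu,w]\ge c\,l_1l_2
\left\{\begin{array}{ll}
1&\text{if }\g\ge\sigma^{-1},\\
(\sigma\g)^{2/3}&\text{if }\sigma^{1/2}\le\g\le\sigma^{-1},\\
\sigma&\text{if }\g<\sigma^{1/2}.
\end{array}\right.
\]
\end{Theorem}

\begin{proof}
Apply Proposition \ref{PropLB}, with $t=1/4$ in the first two cases and $t=\sigma/4$ in the third.
\end{proof}

\begin{remark}[Comparison of the bounds]
The two theorems match for $\g\ge\sigma^{-1}$ and for $\g\le\sigma^{3/4}$. The second range is larger than regime $D$. If $\g=\sigma^\beta$ with $-1<\beta<4/5$, then \eqref{newUB} is smaller than \eqref{oldUB} by a positive power of $\sigma$. Hence the scalings in \eqref{oldUB} for regimes $B$ and $C$, whose optimality was left open in \cite{BCM}, are not optimal. We do not claim that the exponent $4/7$ is optimal.
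\end{remark}

\paragraph{Rescaling and notation.}
Dividing $x$, $y$, $\bu$ and $w$ by $l_1$ divides the energy by $l_1^2$ and leaves $\sigma$ and $\g$ unchanged. From now on we therefore take $l_1=1$ and $\Omega=(0,1)\times(0,l)$ with $l\ge1$. Both proofs use the function
\[
\rho(h):=\Big(\frac{\sigma}{h}\Big)^2+\Big(\frac{\sigma\g}{h}\Big)^{2/3},\qquad h>0,
\]
which describes the best compromise between bending and bonding at the length scale $h$:
\begin{equation}\label{rho}
\frac12\,\rho(h)\le\min_{0<\delta\le h}\Big(\frac{\sigma^2}{\delta^2}+\frac{\g\delta}{h}\Big)\le2\rho(h).
\end{equation}
To check this, write $P=\sigma^2/\delta^2$ and $Q=\g\delta/h$. The first inequality holds because $P\ge(\sigma/h)^2$ and $P+Q\ge P^{1/3}Q^{2/3}=(\sigma\g/h)^{2/3}$. For the second, take $\delta=h$ if $\g\le(\sigma/h)^2$. Otherwise some $\delta<h$ gives $P=Q=(\sigma\g/h)^{2/3}$.

\paragraph{Idea of the proof of Theorem \ref{ThmUB}.}
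A \emph{generation} is a row of straight folds of width about $\delta$, centred on the lines where $y$ is an odd multiple of $h/2$, and multiplied by an amplitude $a(x)$. It absorbs the fraction $a^2$ of the compression in the $y$-direction. Generations with periods $h$ and $2h$ never touch, so their contributions to the strain add up, even though the strain is quadratic in $w$. To double the period, we let one generation fade out while the next fades in, keeping the sum of the squared amplitudes equal to one. Over a length $L$ this costs a stretching energy of order $h^5/L^3$ per period. In \cite[Lemma 6.1]{BCM} the folds move sideways, and the corresponding bound is larger by the factor $h/\delta$.

\section{Lower Bound Proof}\label{LB}

\begin{Proposition}[Lower bound at the scale $t$]\label{PropLB}
For all $(\bu,w)\in V$ and $0<t\le1/4$,
\[
I^{(\sigma,\g)}[\bu,w]\ge\frac{l\,t}{288}\min\{1,\rho(t)\}.
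\]
\end{Proposition}

\begin{proof}
Given $y\in(t,l-t)$, we join the clamped edge to the point $(t,y)$ by the three segments
\[
p_s(x):=\big(x,\;y+s(x-t)\big),\qquad 0<x<t,\quad s\in\{-1,0,1\}.
\]
Put $\xi_s:=(1,s)$, $f_s:=w\circ p_s$ and $e_s:=e\circ p_s$. Let $E_s(y):=\int_0^tW\circ p_s\,dx$, where $W$ is the integrand in \eqref{energy}. For each $s$, the map $(x,y)\mapsto p_s(x)$ is an area-preserving shear of $(0,t)\times(t,l-t)$ into $\Omega$. Hence $\int_t^{l-t}E_s\,dy\le I^{(\sigma,\g)}[\bu,w]$. Since $l-2t\ge l/2$, it suffices to show that
\begin{equation}\label{claim}
\max_s E_s(y)\ge\frac{t}{48}\min\{1,\rho(t)\}\qquad\text{for almost every }y.
\end{equation}

Sobolev functions restrict to Sobolev functions on almost every line. Thus, for almost every $y$, we have $\bu\circ p_s\in H^1$ and $f_s\in H^2$, the chain rule holds, and the endpoint values are given by the traces on $\{x=0\}$ and $\{x=t\}$. Fix such a $y$. The boundary conditions give $f_s'(0)=0$ and
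\[
\int_0^t\xi_s\cdot e_s\xi_s\,dx=2\,\xi_s\cdot\bu(t,y)+\int_0^t(f_s')^2\,dx-(1+s^2)\,t .
\]
We add these three identities with the weights $\alpha_{\pm1}=1$ and $\alpha_0=-2$. Since $\sum_s\alpha_s\xi_s=0$, the unknown vector $\bu(t,y)$ drops out. Using $\alpha_s\le1$ and $|\alpha_s||\xi_s|^2=2$, and then $2|e_s|\le\frac13+3|e_s|^2$, we find
\[
2t=\sum_s\alpha_s\int_0^t\big((f_s')^2-\xi_s\cdot e_s\xi_s\big)\,dx
\le t+\sum_s\int_0^t\big((f_s')^2+3|e_s|^2\big)\,dx .
\]
So there is an $s$ for which
\[
\int_0^t|e_s|^2\,dx\ge\frac{t}{18}\qquad\text{or}\qquad\int_0^t(f_s')^2\,dx\ge\frac t6 .
\]
In the first case \eqref{claim} is immediate. In the second case let $\delta\in(0,t]$ be the measure of $\{f_s>0\}$. Outside this set $f_s=0$, so $f_s'$ and $f_s''$ vanish almost everywhere there. Since $f_s'(0)=0$ and $|f_s''|\le2|D^2w|\circ p_s$, the Cauchy--Schwarz inequality yields
\[
\frac t6\le\delta\,\sup|f_s'|^2\le\delta\Big(\int_0^t|f_s''|\,dx\Big)^2\le\delta^2\int_0^t|f_s''|^2\,dx\le4\delta^2\int_0^t|D^2w|^2\circ p_s\,dx .
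\]
By \eqref{rho},
\[
E_s(y)\ge\frac{\sigma^2t}{24\,\delta^2}+\g\delta\ge\frac{t}{24}\Big(\frac{\sigma^2}{\delta^2}+\frac{\g\delta}{t}\Big)\ge\frac{t}{48}\,\rho(t),
\]
and \eqref{claim} holds in this case too.
\end{proof}

\section{Upper Bound Construction}\label{UB}

\subsection{Construction of One Generation}

\begin{Lemma}[Energy of one generation]\label{LemGen}
Let $0<h\le L$. Let $a\in C^\infty(\R)$ be supported in $[0,2L]$, with $|a|+L|a'|+L^2|a''|\le K$. Then there are smooth functions $\bu$, $w$ and $r$ on $\R^2$, all vanishing for $x\notin\supp a$, such that
\begin{itemize}
\item[(i)] $w\ge0$, and $w(x,y)=0$ whenever $\dist\big(y,(\Z+\frac12)h\big)\ge h/8$;
\item[(ii)] $D\bu+D\bu^{\mathrm T}+Dw\otimes Dw=\diag\big(r,\,a^2(x)\big)$;
\item[(iii)] with a constant $C$ depending only on $K$,
\[
\int_\Omega\Big(r^2+\sigma^2|D^2w|^2+\g\,\chi_{\{w>0\}}\Big)\,dx\,dy\le C\,l\,L\Big(\frac{h^4}{L^4}+\rho(h)\Big).
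\]
\end{itemize}
\end{Lemma}

\begin{proof}
Fix once and for all $\varphi\in C_c^\infty((-\frac18,\frac18))$ with $\varphi\ge0$ and $\int(\varphi')^2=1$. Let $\delta\in(0,h]$ attain the minimum in \eqref{rho}, and define the $h$-periodic profile
\[
f(y):=(h\delta)^{1/2}\sum_{j\in\Z}\varphi\Big(\frac{y-(j+\frac12)h}{\delta}\Big).
\]
Then $\int_0^h(f')^2\,dy=h$, so there is a smooth $h$-periodic function $g$ with
\[
g''=1-(f')^2,\qquad g(0)=0 .
\]
Since $g'$ has a zero and $\int_0^h|g''|\,dy\le2h$, we have $|g'|\le2h$ and $|g|\le2h^2$. With $a=a(x)$, $f=f(y)$ and $g=g(y)$, set
\begin{equation}\label{block}
u:=-aa'\big(g+\tfrac12f^2\big),\qquad v:=\tfrac12a^2g',\qquad w:=af .
\end{equation}
Property (i) holds because $\delta\le h$, provided that $a\ge0$. For general $a$ only the statement about the support is asserted; the amplitudes used below are nonnegative. Property (ii) is the computation
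\begin{align*}
2v_y+w_y^2&=a^2\big(g''+(f')^2\big)=a^2,\\
u_y+v_x+w_xw_y&=-aa'(g'+ff')+aa'g'+aa'ff'=0,\\
2u_x+w_x^2&=-(a^2)''g-aa''f^2=:r .
\end{align*}

For (iii), note that $|f^{(i)}|\le C(h\delta)^{1/2}\delta^{-i}$ for $i=0,1,2$. As $\delta\le h\le L$, this gives
\[
|r|\le C\,\frac{h^2}{L^2},\qquad |D^2w|^2\le C\,\frac{h}{\delta^3}\,\chi_{\supp f}(y).
\]
The $j$-th fold has width at most $\delta/4$, and it can meet $(0,l)$ only if $j\ge0$ and $l>(j+\frac38)h\ge(j+1)h/4$. So at most $4l/h$ folds meet $(0,l)$, and $|\supp f\cap(0,l)|\le l\delta/h$. The integral in (iii) is therefore at most
\[
C\,l\,L\Big(\frac{h^4}{L^4}+\frac{\sigma^2}{\delta^2}+\frac{\g\delta}{h}\Big),
\]
and \eqref{rho} completes the proof.
\end{proof}

\subsection{Complete Construction}

\begin{Proposition}[Energy of the sum of the generations]\label{PropUB}
Let $\sigma\g<1$ and $m=\max\{\sigma,(\sigma\g)^{4/7}\}$. Then there is a smooth $(\bu,w)\in V$ with $I^{(\sigma,\g)}[\bu,w]\le C\,l\,m$.
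\end{Proposition}

\begin{proof}
\emph{Length scales.} Let $h_0$ be the solution of $\rho(h_0)=1$. Both terms of $\rho(h_0)$ are at most $1$, and one of them is at least $\frac12$. Hence
\begin{equation}\label{h0}
\sigma\le h_0\le3\max\{\sigma,\sigma\g\}\le3m .
\end{equation}
We double the period at each step, and choose the lengths that balance the two terms in Lemma \ref{LemGen}(iii):
\[
h_k:=2^kh_0,\qquad L_k:=h_k\,\rho(h_k)^{-1/4},\qquad k\ge0 .
\]
Then $L_0=h_0$. Since $\rho(h)/4\le\rho(2h)<\rho(h)$, we also have $h_k\le L_k$ and $2L_k<L_{k+1}<3L_k$. Let $N\ge0$ be the first index with $L_N\ge1$.

\medskip
\emph{Amplitudes.} Fix a smooth function $\theta:\R\to[0,\pi/2]$ that equals $0$ on $(-\infty,1]$ and $\pi/2$ on $[2,\infty)$. For $1\le k\le N$ let
\[
a_k(x):=\sin\theta(x/L_{k-1})\,\cos\theta(x/L_k).
\]
This function is nonnegative and supported in $[L_{k-1},2L_k]$. It satisfies the hypotheses of Lemma \ref{LemGen} with $h=h_k$, $L=L_k$ and a universal constant $K$. At every point at least one of its two factors equals $1$, so $a_k^2=\sin^2\theta(x/L_{k-1})-\sin^2\theta(x/L_k)$. Consequently
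\begin{equation}\label{partition}
\sum_{k=1}^Na_k^2(x)=\sin^2\theta(x/h_0)\qquad\text{for }x\le1 .
\end{equation}

\emph{The displacement.} Let $\bu_k$, $w_k$, $r_k$ be given by Lemma \ref{LemGen} for $h_k$, $L_k$, $a_k$, and define
\[
\bu:=\Big(\frac x2,\,0\Big)+\sum_{k=1}^N\bu_k,\qquad w:=\sum_{k=1}^Nw_k .
\]
Both sums vanish for $x<h_0$, and $w\ge0$. Thus $(\bu,w)\in V$.

The supports of the $w_k$ are pairwise disjoint. Indeed, if $|j-k|\ge2$ then $a_j$ and $a_k$ have disjoint supports, because $2L_i<L_{i+1}$ for all $i$. For consecutive generations we use (i): the sets $(\Z+\frac12)h_k$ and $(\Z+\frac12)h_{k+1}$ are at distance $h_k/2$, which exceeds $h_k/8+h_{k+1}/8$. It follows that $Dw\otimes Dw=\sum_kDw_k\otimes Dw_k$. By (ii) and \eqref{partition}, the strain in $\Omega$ is
\[
e=\diag\Big(\sum_{k=1}^Nr_k,\ -\cos^2\theta(x/h_0)\Big).
\]

\emph{The energy.} At most two of the $r_k$ are nonzero at any point, and the second entry of $e$ vanishes for $x\ge2h_0$. Since $h_k^4/L_k^4=\rho(h_k)$, property (iii) gives
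\begin{equation}\label{total}
I^{(\sigma,\g)}[\bu,w]\le2\,l\,h_0+C\,l\sum_{k=1}^NL_k\,\rho(h_k).
\end{equation}
The first term is at most $6lm$ by \eqref{h0}, so we may assume that $N\ge1$. The sum is controlled by two geometric series:
\[
\sum_{k=1}^NL_k\,\rho(h_k)=\sum_{k=1}^Nh_k\,\rho(h_k)^{3/4}
\le\sum_{k=1}^N\Big(\frac{\sigma^{3/2}}{h_k^{1/2}}+(\sigma\g h_k)^{1/2}\Big)
\le C\Big(\frac{\sigma^{3/2}}{h_0^{1/2}}+(\sigma\g h_N)^{1/2}\Big).
\]
Here $\sigma^{3/2}h_0^{-1/2}\le\sigma\le m$, again by \eqref{h0}. Finally, $L_N<3L_{N-1}<3$, which means that $h_N^4<81\rho(h_N)$. Depending on which term of $\rho(h_N)$ is larger, we get $h_N\le C\sigma^{1/3}$ or $h_N\le C(\sigma\g)^{1/7}$. In both cases $h_N\le Cm^{1/4}$. Since $\sigma\g\le m^{7/4}$, we conclude that $(\sigma\g h_N)^{1/2}\le Cm$. The right-hand side of \eqref{total} is therefore at most $C\,l\,m$.
\end{proof}

\begin{thebibliography}{99}

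\bibitem{Bella}
P.~Bella, \emph{The transition between planar and wrinkled regions in a uniaxially stretched thin elastic film}, Arch. Ration. Mech. Anal. \textbf{216} (2015), 623--672.

\bibitem{BCDM}
H.~Ben Belgacem, S.~Conti, A.~DeSimone and S.~M\"uller, \emph{Rigorous bounds for the F\"oppl--von K\'arm\'an theory of isotropically compressed plates}, J. Nonlinear Sci. \textbf{10} (2000), 661--683.

\bibitem{BCM}
D.~P.~Bourne, S.~Conti and S.~M\"uller, \emph{Energy bounds for a compressed elastic film on a substrate}, J. Nonlinear Sci. \textbf{27} (2017), 453--494. Statement numbers refer to arXiv:1512.07416.

\bibitem{BCM2}
D.~P.~Bourne, S.~Conti and S.~M\"uller, \emph{Folding patterns in partially delaminated thin films}, in: Innovative Numerical Approaches for Multi-Field and Multi-Scale Problems, Springer, 2016, 25--39.

\bibitem{CCF}
A.~Chambolle, S.~Conti and G.~Francfort, \emph{Korn--Poincar\'e inequalities for functions with a small jump set}, Indiana Univ. Math. J. \textbf{65} (2016), 1373--1399.

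\bibitem{DS}
S.~Daneri and L.~Sz\'ekelyhidi, Jr., \emph{Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. \textbf{224} (2017), 471--514.

\bibitem{Huang}
J.~Huang, B.~Davidovitch, C.~D.~Santangelo, T.~P.~Russell and N.~Menon, \emph{Smooth cascade of wrinkles at the edge of a floating elastic film}, Phys. Rev. Lett. \textbf{105} (2010), 038302.

\bibitem{JS}
W.~Jin and P.~Sternberg, \emph{Energy estimates for the von K\'arm\'an model of thin-film blistering}, J. Math. Phys. \textbf{42} (2001), 192--199.

\bibitem{KM}
R.~V.~Kohn and S.~M\"uller, \emph{Surface energy and microstructure in coherent phase transitions}, Comm. Pure Appl. Math. \textbf{47} (1994), 405--435.

\bibitem{Lewicka}
M.~Lewicka, \emph{The Monge--Amp\`ere system: convex integration with improved regularity in dimension two and arbitrary codimension}, arXiv:2308.13719.

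\bibitem{LP}
M.~Lewicka and M.~R.~Pakzad, \emph{Convex integration for the Monge--Amp\`ere equation in two dimensions}, Anal. PDE \textbf{10} (2017), 695--727.

\end{thebibliography}

\paragraph{Correction to the statement of Lemma \ref{LemGen}.}
The hypotheses should include $a\ge0$, which is needed for the assertion $w\ge0$ in (i). The lemma is applied only to the nonnegative amplitudes $a_k$, so no other step is affected.

\end{document}
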